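\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\sc #1.}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\begin{document}

\begin{center}
{\bf\Large Closed conformally flat hypersurfaces and\\ the Schottky groups that they realise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}\ \ By a theorem of Pinkall, a closed conformally flat hypersurface of dimension $n\ge4$ in a space form is a classical Schottky manifold. We show that the converse, which has remained open, fails for every $n\ge3$ and in every rank. If a Schottky manifold is a hypersurface, then each orientation reversing element of its group has dilation greater than $9+4\sqrt5$, and each element of translation length $\ell$ rotates by at most $\ell^2/8+O(\ell^3)$. Both constants are optimal. Moreover, there are classical Schottky manifolds of which no finite cover is a hypersurface.

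\section*{Introduction}

This paper is concerned with the question of which closed conformally flat $n$-manifolds, $n\ge3$, admit a smooth conformal immersion into $S^{n+1}$ or, equivalently, into $\R^{n+1}$.

Cartan \cite{ca} showed that a conformally flat hypersurface of dimension $n\ge4$ has, at each point, a principal curvature of multiplicity at least $n-1$. For $n=3$ there are also generic hypersurfaces, with three distinct principal curvatures; Burstall, Hertrich-Jeromin and Suyama \cite{bhs} construct large local families of them. For $n\ge4$, the topology of the closed hypersurfaces was determined by do Carmo, Dajczer and Mercuri \cite{cdm}. Pinkall \cite{pi} then proved that each of them is conformally a classical Schottky manifold, and Suyama \cite{su} made this equivalence explicit. Whether every classical Schottky manifold arises in this way was left open; the problem is recorded in \cite[\S13.1]{ch}. We answer it in the negative.

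Let $B_1^\pm,\dots,B_g^\pm$ be disjoint closed round balls in $S^n$, and let $\gamma_j$ be a M\"obius transformation taking the exterior of $B_j^-$ onto the interior of $B_j^+$. The $\gamma_j$ freely generate a \emph{classical Schottky group} $\Gamma$ of rank $g$. Its domain of discontinuity $\Omega=S^n\setminus\Lambda$ is dense and simply connected, and the closed manifold $\Omega/\Gamma$ is a \emph{classical Schottky manifold}. Each $\gamma\in\Gamma\setminus\{1\}$ is conjugate to a map
$$u\longmapsto e^{\ell}Ru,\qquad u\in\R^n,\quad \ell>0,\quad R\in O(n).$$
We write $\theta\in[0,\pi]$ for the largest rotation angle of $R$. In rank one we obtain the Hopf manifold $M(\ell,R)=(\R^n\setminus\{0\})/\langle\gamma\rangle$.

Our first result gives two obstructions (see Theorem 2 in \S2 and Theorem 3 in \S3).

\head{Main Theorem 1}{\it Let $n\ge3$, and suppose that the classical Schottky manifold $\Omega/\Gamma$ immerses conformally into $S^{n+1}$. Then each $\gamma\in\Gamma\setminus\{1\}$ satisfies the following.

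(1) If $-1$ is an eigenvalue of $R$, in particular if $\gamma$ reverses orientation, then $e^\ell>9+4\sqrt5$.

(2) $\theta\le\ell^2/8+C\ell^3$, where $C$ depends only on $n$.}

\medskip
Any $\gamma$ that violates (1) or (2) is a generator of classical Schottky groups of all ranks: add pairs of small balls in its fundamental shell. So in every rank there are open sets of groups, with orientable and with non-orientable quotient, that no hypersurface realises. Neither constant can be improved (see Theorem 4 and Examples 1, 2 in \S4).

\head{Main Theorem 2}{\it Let $n\ge3$.

(1) If $R$ is the reflection in a hyperplane, then $M(\ell,R)$ immerses conformally into $S^{n+1}$ if and only if $e^\ell>9+4\sqrt5$.

(2) If $R$ rotates one plane by $\theta$ and fixes its orthogonal complement, then $M(\ell,R)$ immerses conformally into $S^{n+1}$ whenever $\cosh(\ell/4)>1+\sin(\theta/4)$.}

\medskip
For small $\ell$ the condition in (2) reads $\theta<\ell^2/8+O(\ell^4)$. The obstructions of Main Theorem 1 come from short elements, which disappear in suitable finite covers. In higher rank there is a further obstruction that survives (see Theorem 5 in \S5).

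\head{Main Theorem 3}{\it For every $n\ge3$ there is an orientable classical Schottky $n$-manifold of which no finite cover immerses conformally into $S^{n+1}$.}

\medskip
In \S1 we show that an immersion bends $S^n$ along disjoint round spheres, in the sense of Thurston. For $n=3$ this requires ruling out generic points on a Schottky manifold. We do so by examining the curvature at an extremum of a conformal factor, a device used by Moore \cite{mo}. For $n\ge4$ the spheres are those of \cite{cdm,pi}. Along the axis of $\gamma$ the bending has to close up, and the spheres, being nested, have only limited room in which to turn.

This resembles the problem of the shortest paper M\"obius band, studied by Halpern and Weaver \cite{hw} and by Schwartz \cite{sc}, and our extremal examples are folded, as theirs are. Our sharp bound comes from a different source: the reality of the zeros of Hill's discriminant (cf.\ \cite{mw}).

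We do not obtain a list of all realisable groups. In particular, we do not know whether the condition in Main Theorem 2-(2) is necessary.

\section{Bending along the axis of a loxodromic element}

We regard $S^n$ as the set of rays in the future light cone of Minkowski space $\R^{n+1,1}$, on which M\"obius transformations act linearly. A unit spacelike vector $\nu$ determines a round sphere $S(\nu)\subset S^n$ and a hyperplane of $H^{n+1}$, both cut out by $\nu^\perp$.

Throughout \S\S1--3, $\Gamma$ is a classical Schottky group or a subgroup of finite index in one, and $f:\Omega/\Gamma\to S^{n+1}$ is a conformal immersion. It has a unique lift $F$, from the cone over $\Omega$ to the future light cone of $\R^{n+2,1}$, that is homogeneous of degree one and preserves the induced metric. By uniqueness $F\circ\gamma=F$ for $\gamma\in\Gamma$.

Fix $\gamma\in\Gamma\setminus\{1\}$. Its axis is the unit speed geodesic $a(s)=e^su_++e^{-s}u_-$, where $u_\pm$ are future null vectors with $\gamma u_\pm=e^{\pm\ell}u_\pm$. On $\{u_+,u_-\}^\perp=\R^n$ the element $\gamma$ acts by $R$. All our obstructions derive from the following statement.

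\head{Theorem 1}{\it There are a non-empty $\ell$-periodic open set $I\subset\R$, a locally Lipschitz curve $\nu(s)$ of unit spacelike vectors, and a locally absolutely continuous curve $L(s):\R^{n+1,1}\to\R^{n+2,1}$ of linear isometric embeddings preserving time orientation, with the following properties.

(a) $\ip{\nu}{a}=0$, \ $m:=\ip{\nu}{a'}>0$ \ and \ $\nu(s+\ell)=\gamma\nu(s)$.

(b) $\nu(s_2)-\nu(s_1)$ is future causal for $s_1<s_2$. For $s\in I$, the vector $\nu'(s)$ is timelike and $S(\nu(s))\subset\Omega$.

(c) $L(s+\ell)\gamma=L(s)$.

(d) $L'=0$ almost everywhere outside $I$, and $L'(s)$ vanishes on $\nu(s)^\perp$ for $s\in I$.}

\medskip
We obtain Theorem 1 from Propositions 1.1 and 1.2 below.

Euclidean coordinates $u$ correspond to a section $x(u)$ of the cone with $x_{ij}=\delta_{ij}x_\infty$, where $x_\infty$ is a constant null vector and $\ip{x}{x_\infty}=-1$. Write $F(u)$ for $F(x(u))$. Choose a tangent sphere, that is, a unit vector $N$ orthogonal to $F$ and the $F_i$. Let $\hat F$ be the null vector orthogonal to $N$ and the $F_i$ with $\ip{F}{\hat F}=-1$. Then
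$$F_{ij}=\delta_{ij}\hat F+h_{ij}N+P_{ij}F, \eqno(1.1)$$
and the Gauss equation is
$$h_{ik}h_{jl}-h_{il}h_{jk}=\delta_{ik}P_{jl}+\delta_{jl}P_{ik}-\delta_{il}P_{jk}-\delta_{jk}P_{il}. \eqno(1.2)$$
Replacing $N$ by $N+cF$ subtracts $c$ from the eigenvalues of $h$. These are the principal curvatures, up to a common shift and scale.

\head{Proposition 1.1}{\it At each point, $f$ has a principal curvature of multiplicity at least $n-1$.}

\head{Proof} For $n\ge4$ this is Cartan's theorem. Let $n=3$ and suppose that the principal curvatures at $p\in\Omega$ are distinct. For $q\in\Omega\setminus\{p\}$ put
$$w(q)=\ip{F(x)}{F(y)}\big/\ip{x}{y},$$
where $x$ and $y$ are null vectors over $q$ and $p$.

In coordinates centred at $p$ we have $w=\ip{F(u)-F(0)}{F(u)-F(0)}/|u|^2$, so $w\to1$ at $p$. Choose the axes and $N$ so that $h(0)={\rm diag}(h_1,0,h_3)$ with $h_1h_3<0$. By (1.1) and (1.2), $\ip{F_{22}}{F_{22}}=-2P_{22}=h_1h_3$ at $0$. Hence
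$$w(0,t,0)=1-h_1h_3t^2/12+O(t^3),$$
and $w$ takes a value greater than $1+\delta$ for some $\delta>0$.

The spherical derivatives of the elements of $\Gamma$ tend to zero uniformly on a compact fundamental set. Since $F$ is invariant and homogeneous, $w\to0$ at $\Lambda$. Thus $\{w\ge1+\delta\}$ is a compact subset of $\Omega\setminus\{p\}$.

Now take coordinates $u$ with $p$ at infinity. For small $\varepsilon>0$, the function $w+\varepsilon|u|^2$ has a local maximum in $\{w>1+\delta\}$, and there the Hessian of $w$ is negative definite. The metric that $f$ induces from $\R^4=S^4\setminus\{f(p)\}$ is $w^{-2}|du|^2$. In any orthonormal coordinates its sectional curvatures are $w(w_{ii}+w_{jj})-|\nabla w|^2$, so all of them are negative at that point. This is impossible, because two of the three principal curvatures of a hypersurface in $\R^4$ have non-negative product. \qed

From now on $N$ is the curvature sphere of the multiple principal curvature, so that ${\rm rank}\,h\le1$. That principal curvature is the second smallest one, so $N$, $\hat F$ and $h$ are locally Lipschitz. By (1.2), $P=0$. At each $p\in\Omega$ we define a linear isometric embedding $L(p):\R^{n+1,1}\to\R^{n+2,1}$ by
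$$Lx=F,\qquad Lx_i=F_i,\qquad Lx_\infty=\hat F.$$
It is the unique isometry onto $N^\perp$ that extends $dF$. Hence it does not depend on the coordinates, and $L(\gamma p)\gamma=L(p)$.

Let $U\subset\Omega$ be the open set of non-umbilic points. We use the following classical facts about a principal curvature of multiplicity $n-1\ge2$ on a complete hypersurface of the sphere (\cite{re}, see also \cite{cdm}). On $U$ it is smooth and its eigenspaces are integrable. The leaves are complete and totally umbilic, $f$ maps each of them onto a round $(n-1)$-sphere, and $N$ is constant along them.

The leaves are therefore round spheres contained in $\Omega$, and they are parametrised by a one-dimensional manifold. If $S(\nu(t))$ is a regular local parametrisation of the leaves, then $\ip{x}{d\nu/dt}\ne0$ for all non-zero null $x\perp\nu$, so $d\nu/dt$ is timelike.

\head{Proposition 1.2}{\it $L$ is constant on each leaf. At the leaf $S(\nu)$, the differential $dL$ vanishes on $\nu^\perp$. For all $p,q\in\Omega$,
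$$L(q)-L(p)=\int_{{\cal S}(p,q)}dL, \eqno(1.3)$$
where ${\cal S}(p,q)$ is the set of leaves separating $p$ from $q$, oriented from $p$ to $q$, and the integral converges absolutely.}

\head{Proof} Almost everywhere, and everywhere on $U$, we have $N_k=-\sum_jh_{kj}F_j+\varpi_kF$ and $\hat F_k=\varpi_kN$ for some 1-form $\varpi$. Consequently
$$(\partial_kL)x=0,\qquad(\partial_kL)x_i=h_{ik}N,\qquad(\partial_kL)x_\infty=\varpi_kN.$$
Along a leaf both $h$ and $\varpi$ vanish, so $L$ is constant there. The first formula holds at every point $x$ of the leaf, and these points span $\nu^\perp$. This proves the first two assertions.

The $N$-component of $F_{ijk}$ is $\delta_{ij}\varpi_k+\partial_kh_{ij}$, and it is symmetric in $j,k$. At almost every umbilic point $h=0$ and $dh=0$, whence $\varpi=0$. So $dL=0$ almost everywhere outside $U$.

A smooth path $c$ in $\Omega$ from $p$ to $q$ meets every leaf of ${\cal S}(p,q)$. The change of variables formula gives
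$$\int_{{\cal S}(p,q)}|dL|\le\int_{c^{-1}(U)}|d(L\circ c)|<\infty. \eqno(1.4)$$
Let $\hat L(p,q)$ be the right hand side of (1.3). It satisfies $\hat L(p,q)+\hat L(q,q')=\hat L(p,q')$. By (1.4), $\hat L(p,\cdot)$ is locally Lipschitz, and on $U$ its differential is $dL$. Applying (1.4) to short coordinate segments and using the Lebesgue density theorem, we see that its differential vanishes almost everywhere outside $U$. Thus $L-\hat L(p,\cdot)$ is constant on the connected set $\Omega$. \qed

\head{Proof of Theorem 1} Identify each leaf with its hyperplane in $H^{n+1}$. Let $p\in\Omega$ and $Q\in H^{n+1}$. The leaves separating $p$ from $Q$ are nested, and the intersection of the half-spaces on the side of $Q$ contains an open half-space. As $\Omega$ is dense, all these leaves separate $p$ from some $q\in\Omega$. So (1.3) defines $L(Q)$. By additivity, $L(Q)$ is independent of $p$, formula (1.3) holds for any two points of $\Omega\cup H^{n+1}$, and $L(\gamma Q)\gamma=L(Q)$.

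Put $L(s)=L(a(s))$ and let $I$ be the set of $s$ for which $a(s)$ lies on a leaf. The fixed points of $\gamma$ lie in $\Lambda$, so such a leaf crosses the axis transversally, and $I$ is open. Now (1.3) gives absolute continuity and (d), and (c) is clear. If $I$ were empty, $L(s)$ would be a constant isometric embedding, by (1.3) and the continuity of $L$, and (c) would give $\gamma=1$. So $I\neq\emptyset$. The map $L(s)$ is an isometric embedding on $I$, hence on $\bar I$, and it is constant on the complementary intervals.

For $s\in I$ let $\nu(s)$ be the normal of the leaf through $a(s)$ with $m>0$. If $s_1<s_2$ lie in $I$, the two leaves are nested, so $\ip{\nu(s_1)}{\nu(s_2)}>1$ and $\nu(s_2)-\nu(s_1)$ is timelike. Moreover
$$\ip{\nu(s_2)-\nu(s_1)}{a(s_1)}=-m(s_2)\sinh(s_2-s_1),\qquad0<m\le1. \eqno(1.5)$$
Thus the increments of $\nu$ are future directed, and $\nu$ extends to a locally Lipschitz map on $\bar I$. The function $\ip{\nu}{u_+}$ is non-increasing on $\bar I$ and positive on $I$, so $m$ remains positive.

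On a complementary interval $(s_1,s_2)$, let $\nu(s)$ be the unit vector orthogonal to $a(s)$ that is a positive combination of $\nu(s_1)$ and $\nu(s_2)$. These vectors trace a future causal arc from $\nu(s_1)$ to $\nu(s_2)$. So (a) and (b) hold on $\R$, and (1.5) again shows that $\nu$ is locally Lipschitz. \qed

\section{One-sided holonomy and Hill's discriminant}

\head{Theorem 2}{\it If $-1$ is an eigenvalue of $R$, then $\sinh(\ell/2)>2$, that is, $e^\ell>9+4\sqrt5$.}

\medskip
The analytic content of Theorem 2 is the following inequality.

\head{Proposition 2.1}{\it Let $\alpha,\beta\ge0$ be bounded measurable functions on $\R$, both positive on some non-empty open set, with $\alpha(s+\ell)=\beta(s)$ and $\beta(s+\ell)=\alpha(s)$. Suppose that, for every $s_0$, the solution of
$$\Theta'=\alpha\cos^2\Theta+\beta\sin^2\Theta \eqno(2.1)$$
with $\Theta(s_0)=0$ satisfies $\Theta(s_0+\ell)\ge\pi/2$. Then the transfer matrix $\Pi$ over $[0,\ell]$ of the system
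$$y_1'=\alpha y_2,\qquad y_2'=\beta y_1 \eqno(2.2)$$
satisfies $\Pi_{12}+\Pi_{21}>4$.}

\head{Proof} For $z\in\mathbb{C}$ let $M(z)$ be the transfer matrix over $[0,\ell]$ of
$$y_1'=z\alpha y_2,\qquad y_2'=-z\beta y_1.$$
Put $J(y_1,y_2)=(-y_2,y_1)$ and $D(z)={\rm tr}\,JM(z)=M_{12}(z)-M_{21}(z)$. Picard iteration gives
$$D(z)=c_1z-c_3z^3+c_5z^5-\cdots,$$
where the $c_j$ are sums of iterated integrals of $\alpha$ and $\beta$, all positive. The same iteration gives $\Pi_{12}+\Pi_{21}=T(1)$, where $T(z)=c_1z+c_3z^3+\cdots$.

\emph{The zeros of $D$ are real.} If $D(z)=0$, then $i$ is an eigenvalue of $JM(z)$, so there is a solution $y\ne0$ with $Jy(\ell)=iy(0)$. The quantity $y_1\bar y_2-\bar y_1y_2$ then has equal values at $0$ and $\ell$. Its derivative is $(z-\bar z)(\alpha|y_2|^2+\beta|y_1|^2)$, so $z$ is real.

Since $D$ is odd, of exponential type and not a polynomial, Hadamard's theorem gives infinitely many $z_k>0$ with
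$$D(z)=c_1z\prod_k\Big(1-\frac{z^2}{z_k^2}\Big),\qquad T(z)=c_1z\prod_k\Big(1+\frac{z^2}{z_k^2}\Big). \eqno(2.3)$$

\emph{There is $z_*\in(0,1]$ with $D(z_*)=2$ and $D'(z_*)\le0$.} If $\Theta(s)$ solves (2.1), so do $\Theta(s)+\pi$ and $\hat\Theta(s)=\Theta(s+\ell)-\pi/2$. The hypothesis therefore gives $\hat\Theta(s_0)\ge\Theta(s_0)$ whenever $\Theta(s_0)\in\frac\pi2\mathbb{Z}$. It follows that one solution, and hence every solution, is unbounded above. So every solution meets $\frac\pi2\mathbb{Z}$, and satisfies $\hat\Theta\ge\Theta$ everywhere.

For real $z\ge0$ write $y=|y|(\sin\Theta,\cos\Theta)$. Then $\Theta$ solves (2.1) with the right hand side multiplied by $z$, and $JM(z)$ turns the ray of angle $\Theta(0)$ by
$$\Delta=\Theta(\ell)-\Theta(0)-\pi/2.$$
The minimum of $\Delta$ over all rays is continuous and non-decreasing in $z$. It equals $-\pi/2$ at $z=0$ and is non-negative at $z=1$, so it vanishes at some $z_*\in(0,1]$. There $JM$ has a positive eigenvalue, so $D(z_*)\ge2$.

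The values of $\Delta$ on different rays differ by less than $\pi$. Hence $0\le\Delta<2\pi$ for $z\ge z_*$ near $z_*$. If $D(z)>2$ for such a $z$, then $JM(z)$ is hyperbolic with positive eigenvalues, and $\Delta$ crosses a multiple of $2\pi$ transversally at a fixed ray. This is impossible. So $D\le2$ for these $z$, which proves the claim.

Put $t_k=z_*^2/z_k^2\ne1$. By (2.3),
$$0\ge\frac{z_*D'(z_*)}{D(z_*)}=1-\sum_k\frac{2t_k}{1-t_k}\ge1-\sum_{t_k<1}\frac{2t_k}{1-t_k}.$$
Every factor in the following infinite product exceeds $1$, so
$$\frac{T(z_*)}{2}=\prod_k\frac{1+t_k}{|1-t_k|}>1+\sum_{t_k<1}\frac{2t_k}{1-t_k}\ge2.$$
Thus $T(1)\ge T(z_*)>4$. \qed

\head{Proof of Theorem 2} Let $e\in\R^n$ be a unit vector with $Re=-e$, and let $W$ be the span of $u_+,u_-,e$. Let $\mu(s)$ be the normalised projection of $\nu(s)$ to $W$. The Lorentzian plane $W\cap\nu(s)^\perp$ is spanned by future null vectors $A(s),B(s)$ with $\ip{A}{B}=-1$, one on each side of $e^\perp$. Scale them so that $\ip{A'}{B}=0$. Then
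$$A'=\sqrt2\,\alpha\mu,\qquad B'=\sqrt2\,\beta\mu.$$
Since $\ip{A'}{\nu}=-\ip{A}{\nu'}$, and likewise for $B$, Theorem 1-(b) shows that $\alpha,\beta\ge0$, with strict inequality on $I$. The element $\gamma$ exchanges the two sides of $e^\perp$. After a constant rescaling $(A,B)\mapsto(cA,B/c)$ we therefore have
$$A(s+\ell)=\gamma B(s),\qquad B(s+\ell)=\gamma A(s),$$
so that $\alpha(s+\ell)=\beta(s)$ and $\beta(s+\ell)=\alpha(s)$.

We first compute $\Pi_{12}+\Pi_{21}$. Define $y_1,y_2>0$ by $y_1^2=-\ip{u_-}{A}$ and $y_2^2=-\ip{u_-}{B}$. As $u_-\in W$ is null, $-\ip{u_-}{\mu}=\sqrt2\,y_1y_2$, so $y$ solves (2.2). Also $(y_2,y_1)(\ell)=e^{\ell/2}(y_1,y_2)(0)$. The matrix obtained from $\Pi$ by exchanging its rows thus has the eigenvalue $e^{\ell/2}$. Its determinant is $-1$, so its trace is
$$\Pi_{12}+\Pi_{21}=2\sinh(\ell/2).$$

It remains to verify the hypothesis on (2.1). Put $\tilde A=LA$, $\tilde B=LB$ and $\tilde\mu=L\mu$. By Theorem 1-(c),(d),
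$$\tilde A'=\sqrt2\,\alpha\tilde\mu,\qquad\tilde B'=\sqrt2\,\beta\tilde\mu,\qquad\tilde B(s+\ell)=\tilde A(s).$$
Fix $s_0$, put $X=\tilde A(s_0)$, and now define $y_1,y_2\ge0$ by $y_1^2=-\ip{X}{\tilde A}$ and $y_2^2=-\ip{X}{\tilde B}$. They do not vanish together. The component of the null vector $X$ orthogonal to $\tilde A$ and $\tilde B$ has length $\sqrt2\,y_1y_2$, so $|\ip{X}{\tilde\mu}|\le\sqrt2\,y_1y_2$. Where $y_1y_2>0$ this gives $|y_1'|\le\alpha y_2$ and $|y_2'|\le\beta y_1$.

The angle $\vartheta=\arctan(y_1/y_2)\in[0,\pi/2]$ is continuous, and
$$\vartheta'\le\alpha\cos^2\vartheta+\beta\sin^2\vartheta\qquad\text{where }0<\vartheta<\pi/2.$$
We have $\vartheta(s_0)=0$, and $\vartheta(s_0+\ell)=\pi/2$ because $\tilde B(s_0+\ell)=X$. The solution of (2.1) with $\Theta(s_0)=0$ is non-decreasing, and by comparison it reaches $\pi/2$ no later than $\vartheta$. Proposition 2.1 now applies. \qed

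\section{The rotation angle of a short element}

\head{Theorem 3}{\it There is a constant $C=C(n)$ such that $\theta\le\ell^2/8+C\ell^3$.}

\head{Proof} We may assume that $\ell$ is small. All implied constants depend only on $n$.

Let $V=\nu(0)^\perp$ and let $E(s):V\to\nu(s)^\perp$ be parallel transport. Thus $\nu'=E\tau$ and $E'v=-\ip{\tau}{v}\nu$, where $\tau(s)\in V$ is future causal. It is non-zero because $\ip{\nu'}{a}=-m$. We have $E(\ell)=\gamma H$ for an isometry $H$ of $V$. By Theorem 1, $\tilde E=LE$ satisfies
$$\tilde E'v=-\ip{\tau}{v}L\nu,\qquad\tilde E(\ell)=\tilde E(0)H. \eqno(3.1)$$

The vector $\int_0^\ell\tau\,ds$ is timelike. Write it as $\lambda e_0$ with $e_0$ a future unit vector. The function $k(s)=\ip{\nu(0)}{\nu(s)}\ge1$ satisfies
$$k'(s)=-\int_0^s\ip{\tau(s)}{\tau(s_1)}\,k(s_1)\,ds_1,$$
so $k(\ell)\ge1+\lambda^2/2$. Writing $\nu(0)=ma'(0)+\zeta$ with $\zeta\in\R^n$, we also get $k(\ell)=m^2\cosh\ell+\ip{\zeta}{R\zeta}\le\cosh\ell$. Hence $\lambda$ is small.

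Reparametrise $[0,\ell]$ by $t\in[0,\lambda]$ so that
$$\tau=e_0+\omega,\qquad\omega\perp e_0,\qquad|\omega|\le1,\qquad\textstyle\int\omega\,dt=0.$$
Norms on $V$ will be those of an orthonormal basis containing $e_0$. A subscript $1$ or $2$ denotes evaluation at $t_1$ or $t_2$, and $(\tau_1\wedge\tau_2)v=\ip{\tau_1}{v}\tau_2-\ip{\tau_2}{v}\tau_1$.

The frame $G=(E,\nu)$ of $V\oplus\R\nu(0)$ solves $G'=GT_\tau$, where $T_\tau v=-\ip{\tau}{v}\nu(0)$ and $T_\tau\nu(0)=\tau$. It ends at $G(\lambda)=\gamma(H\oplus1)$. Expanding to second order,
$$\log G(\lambda)=\lambda T_{e_0}+\tfrac12\iint_{t_1<t_2}\tau_1\wedge\tau_2+O(\lambda^3).$$

Complete $\tilde E$ by a parallel orthonormal frame of its normal plane, and let $X(t)\in S^1\subset\R^2$ be the coordinate vector of $L\nu$ in that frame. The resulting frame $\tilde G$ of $V\oplus\R^2$, normalised by $\tilde G(0)=1$, solves $\tilde G'=\tilde G\tilde T$ with $\tilde Tv=-\ip{\tau}{v}X$ and $\tilde TY=\ip{X}{Y}\tau$. By (3.1), $\tilde G(\lambda)$ is block diagonal with $V$-block $H$. In the expansion of its logarithm, the first order term is off-diagonal and the second order term is block diagonal. Therefore
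$$\int X\otimes\tau\,dt=O(\lambda^3),\qquad\log H=\tfrac12\iint_{t_1<t_2}\ip{X_1}{X_2}\,\tau_1\wedge\tau_2+O(\lambda^3). \eqno(3.2)$$
Combining the two expansions, we obtain
$$\log\gamma=\lambda T_{e_0}+\tfrac12\iint_{t_1<t_2}(1-\ip{X_1}{X_2})\,\tau_1\wedge\tau_2+O(\lambda^3).$$

The operator $T_{e_0}$ has eigenvalues $\pm1$ on the span of $e_0$ and $\nu(0)$, and it vanishes on the orthogonal complement. The remaining terms are $O(\lambda^2)$. So two eigenvalues of $\log\gamma$ are $\pm\lambda+O(\lambda^2)$, which gives $\ell=\lambda+O(\lambda^2)$. The other $n$ are eigenvalues of $Z+O(\lambda^3)$, where $Z$ is the skew-symmetric operator
$$Z=\tfrac14\int_0^\lambda\!\!\int_0^\lambda{\rm sgn}(t_2-t_1)\,(1-\ip{X_1}{X_2})\,\omega_1\wedge\omega_2\,dt_1dt_2.$$
Thus $\theta\le\|Z\|+O(\lambda^3)$.

By (3.2) and $\int\omega\,dt=0$, we change $Z$ only by $O(\lambda^4)$ if we replace the sign function by
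$$K(t_2-t_1)={\rm sgn}(t_2-t_1)-2(t_2-t_1)/\lambda.$$
The function $|K|$ is the $\lambda$-periodic triangle wave with value $1$ at $0$ and value $0$ at $\lambda/2$. Its mean is $1/2$ and its Fourier coefficients are non-negative, so $\iint|K|\ip{X_1}{X_2}\ge0$. Since $\|\omega_1\wedge\omega_2\|\le1$,
$$\|Z\|\le\tfrac14\iint|K|\,(1-\ip{X_1}{X_2})+O(\lambda^4)\le\lambda^2/8+O(\lambda^4).$$
The theorem follows. \qed

\section{Construction of closed hypersurfaces by folding}

\head{Theorem 4}{\it Let $\rho$ be a M\"obius transformation of $S^n$ with $\rho^k=1$. Let $\nu$ be a unit spacelike vector with $c:=-\ip{\nu}{\rho\nu}>1$, and let $\sigma$ be the reflection in $S(\nu)$. Then $\delta=\sigma\rho$ is loxodromic, and the Hopf manifold defined by $\delta^k$ immerses conformally into $S^{n+1}$.}

\head{Proof} We have $\ip{\nu}{\delta\nu}=c>1$. So the vectors $\delta^{j+1}\nu-\delta^j\nu$ are timelike, with a common time orientation, and the spheres $S_j=\delta^jS(\nu)$ are strictly nested. Hence $\delta$ is loxodromic, and the $S_j$ cut the complement of its fixed points into shells.

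On the cone over the shell between $S_{j-1}$ and $S_j$, define $F$ to be the linear map $L_j=\rho^j\delta^{-j}$, with values in $\R^{n+1,1}\subset\R^{n+2,1}$. Then $L_{j+1}$ is $L_j$ composed with the reflection in $S_j$, and $L_{j+k}\delta^k=L_j$. So $F$ is continuous and $\delta^k$-invariant, and it is a smooth isometric immersion except for a fold along each $S_j$.

We remove a fold without changing $F$ outside a thin collar. After M\"obius transformations, a collar of $S_j$ is parametrised by
$$(\xi,b(t))\in S^{n-1}\times H^1\subset\R^n\oplus\R^{1,1},\qquad|t|<\varepsilon,$$
where $b$ has unit speed, and $F=(\xi,b(-|t|))$ on it. Regard $b$ as a geodesic of $H^2\subset\R^{2,1}$. For any smooth unit speed curve $\tilde b$ in $H^2$, the map $(\xi,\tilde b(t))$ is an isometric immersion into the light cone of $\R^{n+2,1}$.

Take a smooth immersed loop of length $2\eta<\varepsilon$ that leaves a point of $b$ along $b$ and returns to it along $b$ in the opposite direction. Translate it along $b$ so that this point is $b(-\eta)$. Let $\tilde b$ run through the loop for $|t|\le\eta$, and put $\tilde b(t)=b(-|t|)$ otherwise. Making this change $\delta^k$-equivariantly in disjoint collars, we obtain the required immersion. \qed

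In the examples, $e_0,e_1,\dots$ is an orthonormal basis with $e_0$ timelike, and $\rho$ fixes the basis vectors that are not mentioned.

\head{Example 1 (three folds)} Let $\rho$ rotate the $(e_1,e_2)$-plane by $2\pi/3$, and let $\nu=\nu_0e_0+\sqrt{1+\nu_0^2}\,e_1$. Then $c=(1+3\nu_0^2)/2$ takes every value greater than $1$. On the span of $e_0,e_1,e_2$, the map $\delta$ has determinant $-1$ and trace $2c$. Its eigenvalues there are $e^{\pm\lambda}$ and $-1$, with $\cosh\lambda=c+\frac12$. So $\delta^3$ has a reflection as its rotational part, and its dilation $e^{3\lambda}$ takes every value greater than
$$\Big(\frac{3+\sqrt5}{2}\Big)^3=9+4\sqrt5.$$
Together with Theorem 2, this proves Main Theorem 2-(1).

\head{Example 2 (four folds)} Let $\rho$ rotate the $(e_1,e_2)$-plane by $\pi/2$ and send $e_3$ to $-e_3$. Put $p=\cosh(\ell/4)$ and $q=\sin(\theta/4)$, and let $\nu=\nu_0e_0+\nu_1e_1+\nu_3e_3$ with
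$$\nu_0^2=\tfrac12(p-1)(1+q),\qquad\nu_1^2=pq,\qquad\nu_3^2=\tfrac12(p+1)(1-q).$$
This is a unit vector, and $c=\nu_0^2+\nu_3^2=p-q$. On the span of $e_0,\dots,e_3$ we have
$$\det(x-\delta)=\det(x-\rho)\,\ip{\nu}{(x+\rho)(x-\rho)^{-1}\nu}.$$
With $Y=x+x^{-1}$, this equals
$$x^2(Y^2-2cY-4\nu_1^2)=x^2(Y-2p)(Y+2q).$$
So $\delta$ has translation length $\ell/4$ and rotation angle $\pi/2+\theta/4$, and $\delta^4$ has translation length $\ell$ and rotation angle $\theta$. The condition $c>1$ is that of Main Theorem 2-(2), which is thereby proved.

\head{Remark} Every element of $SO(3)$ rotates a single plane. By Example 2, every three-dimensional Hopf manifold therefore has a finite cover that is a hypersurface of $S^4$.

\section{An obstruction that persists in finite covers}

\head{Theorem 5}{\it For every $n\ge3$ there is a classical Schottky group $\Gamma$ of orientation preserving transformations such that $\Omega/\Gamma'$ has no conformal immersion into $S^{n+1}$ for any subgroup $\Gamma'$ of finite index.}

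\medskip
The number $m=\ip{\nu}{a'}$ is the sine of the angle at which the hyperplane of $S(\nu)$ meets the axis of $\gamma$. We show that an immersion needs a sphere in $\Omega$ for which this angle is not small, and then that the limit set can block all such spheres.

\head{Proposition 5.1}{\it In the situation of Theorem 1, $m(s)>1/9$ for some $s\in I$.}

\head{Proof} Since $\nu'$ is causal and $\ip{\nu'}{a}=-m$, we have $\nu'=ma+w$ with $w\perp a$ and $|w|\le m$. Hence $|m'|=|\ip{w}{a'}|\le m$.

Suppose that $m\le1/9$ on $I$, and put $\chi(s)=\max\{0,1-{\rm dist}(s,I)\}$. Where $\chi>0$ we have $m\le e/9<1/3$. The curve
$$Y=L(a'-\chi m\nu)$$
is $\ell$-periodic. On $I$ the vector $a'-\chi m\nu$ is orthogonal to $\nu$, so Theorem 1-(d) gives
$$Y'=L\big((1-\chi m^2)a-(\chi m)'\nu-\chi mw\big)$$
almost everywhere. Where $\chi>0$, the component of the bracket orthogonal to $a$ has length at most $2m+m^2<1-m^2$. Almost everywhere else the bracket equals $a$. So $Y'$ is future timelike almost everywhere, which contradicts periodicity. \qed

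\head{Proposition 5.2}{\it Let $n\ge3$, let $D\subset\R^n$ be a bounded open set, and let ${\cal F}_0$ be a compact family of round spheres, each of which meets $D$. Then there is an orientation preserving classical Schottky group, with all its defining balls in $D$, whose limit set meets every member of ${\cal F}_0$.}

\head{Proof} Choose disjoint closed balls $K_0,K_1\subset D$ that are smaller than every member of ${\cal F}_0$. Let ${\cal F}_1$ be the compact family of all spheres of $S^n$ that meet both $K_0$ and $K_1$, and put ${\cal F}={\cal F}_0\cup{\cal F}_1$.

Every member of ${\cal F}$ is connected and lies in neither ball, so it meets $D'=D\setminus(K_0\cup K_1)$. By compactness there are a compact set $A\subset D'$ and $c>0$ such that, for small $\eta$, the $\eta$-neighbourhood of each member of ${\cal F}$ meets $A$ in volume at least $c\eta$. There is also $\kappa>0$ such that inversion in any ball of radius $r$ contained in $K_1$ takes $K_0$ to a ball of radius at least $\kappa r^2$.

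We claim that, for small $r$, there are points $p_1,\dots,p_g\in A$ such that:

(i) their mutual distances are at least $5r$;

(ii) $K_1$ contains $g$ disjoint closed balls of radius $r$;

(iii) every member of ${\cal F}$ passes within $\kappa r^2$ of some $p_j$.

Tile $\R^n$ by cubes of side $br$, where $b\ge5$ is a large constant. In each cube that meets $A$ choose a uniformly random point, independently. Keep the point if it lies in $A$ and no other chosen point is within distance $5r$ of it. Then (i) holds. If $b$ is large and $r$ is small, then (ii) holds too. For large $b$, moreover, the probability that a given point of a cube has the point of another cube within distance $5r$ is at most $1/2$.

Fix $S\in{\cal F}$ and let $A_S$ be the set of points of $A$ within $\kappa r^2/2$ of $S$. For a cube $Q$, the event that its point lies in $A_S$ and is kept has probability at least ${\rm vol}(A_S\cap Q)/(2(br)^n)$. This event depends only on the points chosen in $Q$ and in the adjacent cubes. So the cubes fall into $3^n$ classes, within each of which the events are independent. In one class the probabilities add up to at least $c'r^{2-n}\ge c'/r$, where $c'>0$ is independent of $S$ and $r$. Thus $A_S$ contains no kept point with probability at most $e^{-c'/r}$.

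There is a subfamily of ${\cal F}$, of cardinality polynomial in $1/r$, whose distance functions approximate those of all members of ${\cal F}$ to within $\kappa r^2/2$ on $A$. A union bound over this subfamily gives (iii) with positive probability. This proves the claim.

Let $B_1^-,\dots,B_g^-\subset K_1$ be the balls in (ii). Let $\gamma_j$ be the inversion in $\partial B_j^-$ followed by an orientation reversing Euclidean isometry, chosen so that the ball $\gamma_jK_0$ has centre $p_j$. The balls $B_j^+$ bounded by $\gamma_j(\partial B_j^-)$ have radius $r$ and contain $p_j$. They are therefore disjoint, and they lie in $D'$ for small $r$. So the $\gamma_j$ generate a classical Schottky group, and $K_0$ lies in its domain of discontinuity.

Let $S\in{\cal F}$. By (iii), $S$ meets some $\gamma_jK_0\subset B_j^+$. For small $r$ it is too large to lie in $B_j^+$, so it meets $\partial B_j^+$. Hence $\gamma_j^{-1}S\in{\cal F}_1$. Repeating the argument, we find that $S$ meets $\gamma_{j_1}\cdots\gamma_{j_k}K_0$ for positive words of every length $k$. These sets accumulate only on the limit set, so $S$ meets the limit set. \qed

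\head{Proof of Theorem 5} Let $\gamma(u)=2u$. Choose a sphere $S_0\subset\R^n$ that encloses the origin and is so far off centre that $m<1/9$ for it. Let $D$ be the open shell between $S_0$ and $\gamma S_0$.

The spheres that separate $0$ from $\infty$ and have $m\ge1/9$ form a family that is compact modulo $\langle\gamma\rangle$. None of them is one of the $\gamma^jS_0$, so each has a translate that meets $D$. Hence they are all translates of members of a compact family ${\cal F}_0$ of spheres meeting $D$.

Let $\Gamma$ be generated by $\gamma$ and the group of Proposition 5.2. It is a classical Schottky group, and its limit set meets every sphere that separates $0$ from $\infty$ with $m\ge1/9$.

A subgroup $\Gamma'$ of finite index has the same limit set and contains a power $\gamma^k$ with $k\ge1$. If $\Omega/\Gamma'$ had a conformal immersion into $S^{n+1}$, then Theorem 1 and Proposition 5.1, applied to $\gamma^k$, would produce such a sphere inside $\Omega$. This is a contradiction. \qed

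Since $\Omega$ is simply connected, the manifolds $\Omega/\Gamma'$ are all the connected finite covers of $\Omega/\Gamma$. This proves Main Theorem 3.

{\small
\begin{thebibliography}{99}
\bibitem{bhs} F.~E.~Burstall, U.~Hertrich-Jeromin and Y.~Suyama, Curvilinear coordinates on generic conformally flat hypersurfaces and constant curvature 2-metrics, arXiv:1602.08180.
\bibitem{ca} \'E.~Cartan, La d\'eformation des hypersurfaces dans l'espace conforme r\'eel \`a $n\ge5$ dimensions, Bull. Soc. Math. France 45 (1917), 57--121.
\bibitem{ch} B.-Y.~Chen, Riemannian submanifolds: a survey, arXiv:1307.1875.
\bibitem{cdm} M.~do Carmo, M.~Dajczer and F.~Mercuri, Compact conformally flat hypersurfaces, Trans. Amer. Math. Soc. 288 (1985), 189--203.
\bibitem{hw} B.~Halpern and C.~Weaver, Inverting a cylinder through isometric immersions and isometric embeddings, Trans. Amer. Math. Soc. 230 (1977), 41--70.
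\bibitem{mw} W.~Magnus and S.~Winkler, Hill's Equation, Interscience, 1966.
\bibitem{mo} J.~D.~Moore, On conformal immersions of space forms, in: Global Differential Geometry and Global Analysis, Lecture Notes in Math. 838, Springer, 1981.
\bibitem{pi} U.~Pinkall, Compact conformally flat hypersurfaces, in: Conformal Geometry (R.~S.~Kulkarni and U.~Pinkall, eds.), Vieweg, 1988, 217--236.
\bibitem{re} H.~Reckziegel, Completeness of curvature surfaces of an isometric immersion, J. Differential Geom. 14 (1979), 7--20.
\bibitem{sc} R.~E.~Schwartz, The optimal paper Moebius band, Ann. of Math. 201 (2025); arXiv:2308.12641.
\bibitem{su} Y.~Suyama, Explicit representation of compact conformally flat hypersurfaces, Tohoku Math. J. 50 (1998), 179--196.
\end{thebibliography}
}

\end{document}
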